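\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{construction}{Construction}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Fractional repetition codes with flexible repair and second-order optimal file size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fractional repetition (FR) codes let a distributed storage system rebuild a failed node by copying symbols from other nodes. Olmez and Ramamoorthy obtained FR codes with an adjustable repetition degree $\rho$ from the affine geometry on $\theta=q^m$ points. They showed that any $k$ nodes cover at least $\calM^*=\theta(1-(1-1/q)^k)$ symbols, provided that $k\le m$ and that at most $\max\{q-1,m\}$ suitably chosen parallel classes are used. We remove these restrictions at a cost that is of the smallest possible order. For every prime power $q$ and every $k$ we construct explicit affine resolvable designs, with the parameters of the affine geometry, in which \emph{every} set of parallel classes supports a file of size at least $\calM^*-O(\sqrt\theta)$. We also prove a new upper bound that holds for FR codes with no design structure. For fixed $q$ and $k\ge4$, and $\rho$ between $\delta\theta$ and $(\theta-1)/(q-1)$, the two results show that the FR capacity is $\calM^*-\Theta(\sqrt\theta)$. Among resolvable codes the same holds as soon as $\rho$ exceeds a constant multiple of $\theta^{1/\lfloor k/2\rfloor}$. In these ranges every code taken from the affine geometry loses a constant fraction of the file. A second, probabilistic construction is asymptotically optimal among resolvable codes uniformly in $q$, $\rho$ and $k$. Finally, we find the exact file size of the original Vandermonde codes for every $k\le\rho$.
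\end{abstract}

\section{Introduction}
\label{sec:intro}
A distributed storage system (DSS) keeps a file on $n$ unreliable nodes, each of which holds $\alpha$ symbols. It has two tasks. A user must be able to read the file from any $k$ nodes, and a failed node must be rebuilt by downloading $\beta$ symbols from each of $d$ helpers. Regenerating codes \cite{dimakis} minimize the traffic caused by the second task, but in general they ask the helpers to compute on their data.

The fractional repetition (FR) codes of El Rouayheb and Ramchandran \cite{el2010} avoid this computation. The file is first expanded into $\theta$ symbols by an MDS code, and $\rho$ copies of each symbol are then placed on the nodes. Repair is plain copying. The size of the file that can be stored is the least number of distinct symbols on $k$ nodes. Its maximum over all placements with given parameters is the FR capacity, whose determination was left open in \cite{el2010}.

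Olmez and Ramamoorthy \cite{OR} observed that resolvable designs make especially convenient placements. The nodes fall into parallel classes, each of which holds one copy of every symbol, so the failure resilience can be changed by adding or removing a class. If the design is a net, any intact class can repair any failed node, with equal load on the helpers. Their principal family with $\beta>1$ consists of hyperplanes of $\bbf_q^m$. This geometry offers $(q^m-1)/(q-1)$ parallel classes, yet the file size formula in \cite{OR} applies to at most $\max\{q-1,m\}$ of them, and to $k\le m$. As we shall see, linear dependencies among the hyperplanes do reduce the file size once many classes are in use.

In this work we show that nearly all of this loss can be avoided, with no change to the system parameters or the repair procedure, and we determine the order of the loss that remains. Section \ref{sec:back} contains the problem formulation, the main theorem and a comparison with earlier work. The constructions are in Section \ref{sec:constr} and the matching upper bounds are in Section \ref{sec:bounds}. Section \ref{sec:concl} lists some open questions.

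\section{Background, Related Work and Summary of Contributions}
\label{sec:back}

\begin{definition}[\textbf{FR Code}]
An \emph{FR code} with parameters $(n,\theta,\alpha,\rho)$ consists of a set $\Omega$ of $\theta$ symbols and $n$ nodes $V_1,\dots,V_n\subseteq\Omega$ of size $\alpha$, such that each symbol lies in exactly $\rho$ nodes. For $1\le k\le n$ its \emph{file size} is
\[
\calM(k)=\min_{|I|=k}\Big|\bigcup_{i\in I}V_i\Big|.
\]
We write $q=n/\rho=\theta/\alpha$. The \emph{FR capacity} $A_q(\theta,\rho,k)$ is the largest value of $\calM(k)$ over FR codes with parameters $(q\rho,\theta,\theta/q,\rho)$.
\end{definition}

\begin{definition}[\textbf{Resolvable and Net FR Codes} \cite{OR}]
An FR code is \emph{resolvable} if its nodes can be split into $\rho$ \emph{parallel classes}, each of which is a partition of $\Omega$ into $q$ nodes. It is a \emph{net} if, in addition, any two nodes in different classes share exactly $\beta=\theta/q^2$ symbols.
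\end{definition}

After at most $\rho-1$ failures a net still has an intact class, and each failed node can be rebuilt by copying $\beta$ symbols from each of the $d=q$ nodes of that class. Any set of classes of a net is again a net. All codes that we construct are nets, while our upper bounds make no assumption on repair. Our results are therefore unaffected if the repair condition of \cite{OR} is made part of the definition of an FR code.

A net has at most
\[
\rho_{\max}=\frac{\theta-1}{q-1}
\]
classes, and a net with this many is an affine resolvable design \cite{BJL}. The standard example is the set of hyperplanes of the affine geometry $AG_m(q)$, for which $\theta=q^m$.

The natural benchmark for a resolvable code is as follows. Put
\[
U(\rho,k)=\theta\Big(1-\max_z\prod_{i=1}^{\rho}\big(1-\tfrac{z_i}{q}\big)\Big),
\qquad
\calM^*(k)=\theta\Big(1-\big(1-\tfrac1q\big)^k\Big),
\]
where $z$ runs over the integer vectors with $0\le z_i\le q$ and $\sum z_i=k$. Since $1-z_i/q\le(1-1/q)^{z_i}$, we have $U(\rho,k)\ge\calM^*(k)$, with equality when $k\le\rho$.

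\begin{lemma}\label{lem:avg}
Every resolvable FR code satisfies $\calM(k)\le U(\rho,k)$.
\end{lemma}
\begin{proof}
Take a maximizing $z$ and choose $z_i$ nodes uniformly from the $i$-th class, independently for each $i$. The expected number of covered symbols is $U(\rho,k)$.
\end{proof}

Choosing $k$ nodes uniformly from the whole system gives the bound of \cite{el2010} for arbitrary FR codes:
\begin{equation}\label{eq:ER}
\calM(k)\le\theta(1-\pi_k),\qquad \pi_k=\binom{n-\rho}{k}\Big/\binom nk .
\end{equation}

\begin{example}
Let $q=k=d=4$ and $\theta=4^m$, so that $\calM^*(4)=\frac{175}{256}\theta$. By \cite{OR}, this file size is attained by $m\ge4$ independent classes of $AG_m(4)$. With all $\rho_{\max}$ classes the file size drops to $\frac{160}{256}\theta$ (Corollary \ref{cor:full}). We shall construct a net with $\rho_{\max}$ classes whose file size is $\frac{175}{256}\theta-O(\sqrt\theta)$, and show that no FR code with its parameters reaches $\frac{175}{256}\theta-o(\sqrt\theta)$.
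\end{example}

\subsection{Summary of Contributions}
Our main result is the following. We write
\[
R(\rho,k)=\sum_{j=0}^{\lfloor k/2\rfloor}\binom\rho j(q-1)^j .
\]

\begin{theorem}[\textbf{File Size up to the Second Order}]\label{thm:main}
Let $q$ be a prime power, $k\ge4$, $m\ge2$ and $\theta=q^m$.
\begin{itemize}
\item[(a)] There is an explicit affine resolvable design with the parameters of the hyperplane design of $AG_m(q)$ in which any $\rho$ parallel classes, $k\le\rho\le\rho_{\max}$, form a net FR code with
\[
\calM(k)\ge\calM^*(k)-2^{k+2}k^2q^{5/2}\sqrt\theta .
\]
\item[(b)] If $\rho\ge k$ and $R(\rho,k)\ge2\theta$, every resolvable FR code with parameters $(q\rho,\theta,\theta/q,\rho)$ has
\[
\calM(k)\le\calM^*(k)-q^{-k}\sqrt{\theta/2}.
\]
If its classes are taken from $AG_m(q)$, then $\calM(k)\le\calM^*(k)-q^{-k}\theta$.
\item[(c)] Fix $q$, $k$ and $\delta>0$. As $m\to\infty$, uniformly for $\delta\theta\le\rho\le\rho_{\max}$,
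\[
A_q(\theta,\rho,k)=\calM^*(k)-\Theta(\sqrt\theta).
\]
\end{itemize}
\end{theorem}

With $h=\lfloor k/2\rfloor$, the condition $R(\rho,k)\ge2\theta$ holds whenever $\rho\ge h(2\theta)^{1/h}$. We also obtain the following results; see Table \ref{tab:summary}.
\begin{itemize}
\item We determine the exact file size of the Vandermonde codes of \cite{OR} for all $k\le\rho\le q$. With $\rho=q$ this is the whole range $k\le d$. The formula contains both the Vandermonde formula ($k\le m$) and the Latin square formula ($m=2$) of \cite{OR}.
\item The constant in Theorem \ref{thm:main}(a) grows with $q$ and $k$. For every $q$ and $m\ge5$ we prove that a single design exists whose file size is $(1-o(1))U(\rho,k)$ for all sets of classes and all $k$ at once, where the $o(1)$ term depends on $\theta$ alone.
\item The upper bound behind Theorem \ref{thm:main}(c) improves (\ref{eq:ER}) for arbitrary FR codes with many nodes. It does not require $q$ to be an integer or $\theta$ to be a power of $q$.
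\end{itemize}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|l|l|}
\hline
Design & Parallel classes & Range of $k$ & File size & Source\\
\hline\hline
$AG_m(q)$ & special, $\rho\le\max\{q-1,m\}$ & $k\le\min\{m,\rho\}$ & $\calM^*(k)$ & \cite{OR}\\
\hline
$AG_2(q)$ & $\rho\le q-1$ & $k\le\rho$ & $kq-\binom k2$ & \cite{OR}\\
\hline
$AG_m(q)$ & Vandermonde, $\rho\le q$ & $k\le\rho$ & exact, see (\ref{eq:vand}) & Theorem \ref{thm:vand}\\
\hline
$AG_m(q)$ & all & $k\le q$ & $q^{m-2}\big(kq-\binom k2\big)$ & Corollary \ref{cor:full}\\
\hline
Construction \ref{con:explicit} & any, $\rho\le\rho_{\max}$ & $k\le k_0$, any given $k_0$ & $\ge U(\rho,k)-2^{k+2}k_0^2q^{5/2}\sqrt\theta$ & Theorem \ref{thm:explicit}\\
\hline
Construction \ref{con:random} & any, $\rho\le\rho_{\max}$ & $k\le n$ & $\ge U(\rho,k)-(k^2+2k\ln4\theta)\sqrt\theta$ & Theorem \ref{thm:random}\\
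\hline
\end{tabular}
\vspace{2mm}
\caption{\label{tab:summary}Net FR codes with $(n,\theta,\alpha,\rho)=(q\rho,q^m,q^{m-1},\rho)$, $d=q$ and $\beta=q^{m-2}$.}
\end{table}

\subsection{Discussion of related work}
The closest work is \cite{OR}. Zhu, Shum, Wang and Wang \cite{ZSWW} used its file size formulas, within their original ranges, to find codes of optimal minimum distance. Silberstein and Etzion \cite{SE} constructed capacity-achieving FR codes with $\beta=1$ from graphs, transversal designs and generalized polygons. Zhu, Shum and Li \cite{ZSL} proved a dual bound, found the file size of codes from $t$-designs when it is within $t-1$ of $\theta$, and analyzed a tensor product that multiplies the numbers of symbols and adds the repetition degrees. Random placements were studied in \cite{DRESS}; they do not in general give nets.

Besides (\ref{eq:ER}), reference \cite{el2010} proves a sharper recursive bound $\varphi(k)$, which is the one attained in \cite{SE}. Its recursion can be written as $\theta-\varphi(k+1)=\lceil(\theta-\varphi(k))(1-\frac{\rho}{n-k})\rceil$. For $k\le n-\rho$ it therefore improves (\ref{eq:ER}) by less than $k$. In the range of Theorem \ref{thm:main}(c) our improvement has order $\sqrt\theta$. We are not aware of an earlier determination of the second-order term of the capacity in this range.

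Several of our tools are borrowed. Permuting the hyperplanes of a subspace is a classical way to obtain new designs with geometric parameters \cite{Jungnickel,Kantor}. Construction \ref{con:random} does this at random on all the flats of a partition. The nonlinear map under a trace in Construction \ref{con:explicit} is modelled on the Gordon--Mills--Welch difference sets \cite{GMW} and on Dillon's partial spread functions \cite{Dillon}. For $q=2$ and $\theta-1$ a prime power congruent to $3$ modulo $4$, it is well known that the $k$-wise intersections in the Paley Hadamard designs have error $O(\sqrt\theta)$, by Weil's character sum bound; compare \cite{GS,AGHP}. What we need is a design with this property for every prime power $q$ and every $m$.

The proof of Theorem \ref{thm:main}(b) combines the argument for Rao's bound \cite{Rao} with Welch's inequality \cite{Welch}, in the manner of the rank bounds for almost $k$-wise independent sample spaces \cite{Alon}. The third-moment argument for general FR codes was suggested by Levenshtein's cubic bound for spherical codes \cite{Lev}. Finally, the sieve in Theorem \ref{thm:vand} is standard in the study of distances to Reed--Solomon codewords \cite{LW}. Our contribution there is to identify the worst set of nodes, allowing several nodes from one class.

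\section{Construction of net FR codes and their file size}
\label{sec:constr}
We first find out what the affine geometry itself can do. We then modify it in two ways, both of which preserve all pairwise intersection numbers.

\subsection{FR codes from the affine geometry}
Identify $\bbf_q^m$ with the polynomials over $\bbf_q$ of degree less than $m$, and fix distinct $a_1,\dots,a_\rho\in\bbf_q$. The \emph{Vandermonde code} has as its $i$-th class the $q$ nodes $\{f:f(a_i)=b\}$, $b\in\bbf_q$. This is the code of \cite{OR}, except that we also allow $a_i=0$.

\begin{theorem}[\textbf{File Size of Vandermonde Codes}]\label{thm:vand}
Let $m\ge2$ and $1\le k\le\rho\le q$. Then
\begin{equation}\label{eq:vand}
\calM(k)=\sum_{j=1}^m(-1)^{j-1}\binom kjq^{m-j}-
\begin{cases}0,&m\text{ even},\\[1mm] \binom{k-1}{m},&m\text{ odd}.\end{cases}
\end{equation}
\end{theorem}
\begin{proof}
Choose $k$ nodes, $z_i$ of them from the $i$-th class, and let $t(f)$ be the number of chosen nodes that contain $f$. Let $\sigma_j$ denote the $j$-th elementary symmetric polynomial, and put
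\[
B_m(z)=\sum_{j=0}^m(-1)^j\sigma_j(z)q^{m-j}.
\]
By interpolation, $\sum_f\binom{t(f)}j=\sigma_j(z)q^{m-j}$ for $0\le j\le m$. The sum $\sum_{j=0}^m(-1)^j\binom tj$ equals $1$ for $t=0$ and $(-1)^m\binom{t-1}m$ for $t\ge1$. Hence the number of uncovered symbols is
\begin{equation}\label{eq:sieve}
B_m(z)-(-1)^mD,\qquad D=\sum_{f:\,t(f)>m}\binom{t(f)-1}{m}.
\end{equation}

We first show that $B_m(z)\le B_m(1^k)$, where $1^k$ is a list of $k$ ones. Replace an entry $a+b$ of $z$ by two entries $a,b\ge1$, and let $z'$ list the other entries. This adds $ab\,\sigma_{j-2}(z')$ to $\sigma_j$, so it adds $ab\,B_{m-2}(z')$ to $B_m$. Now $\sigma_{j+1}(z')\le\sigma_1(z')\sigma_j(z')\le q\sigma_j(z')$. Thus $B_{m-2}(z')$ is an alternating sum of nonincreasing terms and is nonnegative. Repeated splitting proves the claim.

If $m$ is even, (\ref{eq:sieve}) is at most $B_m(1^k)$. Equality holds for the nodes $f(a_i)=a_i^m$, $1\le i\le k$, because $X^m-f$ has at most $m$ roots.

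Let $m$ be odd. If $k\le m$, then $D=0=\binom{k-1}m$. If $k>m$, the identity $\binom{t-1}m=(1-\frac mt)\binom tm$ gives
\[
D\le\Big(1-\frac mk\Big)\sigma_m(z)\le\Big(1-\frac mk\Big)\binom km=\binom{k-1}m .
\]
So (\ref{eq:sieve}) is at most $B_m(1^k)+\binom{k-1}m$. Equality holds for the nodes $f(a_i)=0$, $1\le i\le k$, since then $t(0)=k$ and $t(f)<m$ for $f\ne0$. Subtracting from $q^m$ gives (\ref{eq:vand}).
\end{proof}

\begin{example}
For $q=7$, $m=3$ and $\rho=6$, the result of \cite{OR} covers $k\le3$. Theorem \ref{thm:vand} gives $\calM(4)=157$, $\calM(5)=181$ and $\calM(6)=199$.
\end{example}

\begin{corollary}\label{cor:full}
The code formed by all hyperplanes of $AG_m(q)$ has $\calM(k)=q^{m-2}\big(kq-\binom k2\big)$ for $k\le q$. No net with these parameters has a smaller file size.
\end{corollary}
\begin{proof}
In any net, $k$ nodes cover at least $k\alpha-\binom k2\beta$ symbols. The hyperplanes $x_1+a_ix_2=a_i^2$, $1\le i\le k$, attain this value, since they are pairwise non-parallel and no three of them meet.
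\end{proof}

\subsection{An explicit affine resolvable design}
The classes of $AG_m(q)$ are the level sets of linear functions. The net property only needs these functions to be independent in pairs. We replace them by functions that retain this property, but for which every short linear combination is nearly balanced.

For an element $t$ of a finite field, let $\iota(t)=t^{-1}$ if $t\ne0$, and $\iota(0)=0$.

\begin{construction}\label{con:explicit}
Let $q$ be a prime power, $m\ge2$ and $k_0\ge1$. Put $Q=q^{\lfloor m/2\rfloor}$ and $\nu=2qk_0$, and let $\Tr$ be the trace from $\bbf_Q$ to $\bbf_q$. Let $W=\bbf_q$ if $m$ is odd and $W=\{0\}$ if $m$ is even.
\begin{itemize}
\item[(i)] If $q\ge3$, fix $\gamma\in\bbf_Q^*$ that is not a $(q-1)$-th power. For $y,t\in\bbf_Q$ put
\[
\phi_y(t)=\begin{cases}\iota\big(t^q-\gamma y^{\nu(q-1)}t\big),&q\ge3,\\ \iota(t+y^\nu)+\iota(y^\nu),&q=2.\end{cases}
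\]
\item[(ii)] The symbol set is $\Omega=\bbf_Q\times\bbf_Q\times W$. Let $\calU$ be the $m$-dimensional $\bbf_q$-space of polynomials $u=a+bY+cY^2$ with $a,b\in\bbf_Q$ and $c\in W$. Define $f_u:\Omega\to\bbf_q$ by
\[
f_u(x,y,w)=\iota(c)w+\begin{cases}\Tr\big(x\,\phi_y(u(y))\big),&x\ne0,\\ \Tr\big(y\,\iota(b)\big),&x=0.\end{cases}
\]
\item[(iii)] Choose one nonzero $u$ from each one-dimensional subspace of $\calU$. Its parallel class consists of the $q$ sets $f_u^{-1}(t)$, $t\in\bbf_q$.
\end{itemize}
\end{construction}

Each $\phi_y$ is a permutation of $\bbf_Q$. This is clear for $q=2$. For $q\ge3$, the map $t\mapsto t^q-\gamma y^{\nu(q-1)}t$ is $\bbf_q$-linear, and a nonzero $t$ in its kernel would give $y\ne0$ and $\gamma=(t/y^\nu)^{q-1}$. In both cases $\phi_y(\lambda t)=\iota(\lambda)\phi_y(t)$ for $\lambda\in\bbf_q$, and therefore
\begin{equation}\label{eq:homog}
f_{\lambda u}=\iota(\lambda)f_u\qquad(\lambda\in\bbf_q).
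\end{equation}

Fix a nontrivial additive character $\psi$ of $\bbf_q$. Consider $g=\sum_{i=1}^j\lambda_if_{u_i}$, where $\lambda_i\in\bbf_q$ and $u_i=a_i+b_iY+c_iY^2$. Let $Z$ be the number of zeros in $\bbf_Q$ of
\[
\Phi(y)=\sum_{i=1}^j\lambda_i\phi_y(u_i(y)).
\]
The sum of $\psi(\Tr(x\Phi(y)))$ over $x\ne0$ and all $y$ equals $QZ-Q$. Adding the terms with $x=0$ and summing over $w$, we obtain
\begin{equation}\label{eq:charsum}
\sum_{\Omega}\psi(g)=q^{\lceil m/2\rceil}\;\one\Big[\sum_i\lambda_i\iota(c_i)=0\Big]\Big(Z-1+\one\Big[\sum_i\lambda_i\iota(b_i)=0\Big]\Big).
\end{equation}

\begin{lemma}\label{lem:net}
Construction \ref{con:explicit} yields a net with $q^m$ symbols and $\rho_{\max}$ parallel classes.
\end{lemma}
\begin{proof}
We apply (\ref{eq:charsum}) to $g=f_{u_1}-f_{u_2}$ with $u_1\ne u_2$. Since $\phi_y$ is a permutation, $Z$ counts the roots of $u_1-u_2$. If $c_1\ne c_2$, the first indicator vanishes. If $c_1=c_2$ and $b_1\ne b_2$, then $Z=1$ and the second indicator vanishes. In the remaining case $Z=0$ and the second indicator is $1$. The sum is zero in all three cases.

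Now let $u,v\in\calU$ be linearly independent over $\bbf_q$ and let $(\lambda,\mu)\ne(0,0)$. By (\ref{eq:homog}), $\lambda f_u+\mu f_v=f_{\iota(\lambda)u}-f_{-\iota(\mu)v}$, and the two subscripts differ. Hence all nontrivial Fourier coefficients of the distribution of $(f_u,f_v)$ vanish. This pair therefore takes each value in $\bbf_q^2$ exactly $q^{m-2}$ times.
\end{proof}

\begin{lemma}\label{lem:bias}
Let $1\le j\le k_0$, let $u_1,\dots,u_j$ span distinct one-dimensional subspaces of $\calU$, and let $\lambda_1,\dots,\lambda_j\in\bbf_q^*$. Then
\[
\Big|\sum_\Omega\psi\Big(\sum_{i=1}^j\lambda_if_{u_i}\Big)\Big|\le\nu^2q^{\lceil m/2\rceil}.
\]
\end{lemma}
\begin{proof}
By (\ref{eq:charsum}) it is enough to prove $Z\le\nu^2$. We use two elementary facts.

First, let $P_1,\dots,P_r\in\bbf_Q[Y]$ be nonzero, of degree at most $D$, with $P_1\nmid P_2\cdots P_r$, and let $\lambda_1\ne0$. Then $\sum_i\lambda_i\iota(P_i(y))$ has at most $(2r-1)D$ zeros. Indeed, each zero is a root of $\prod_iP_i$ or of $\sum_i\lambda_i\prod_{l\ne i}P_l$, and the latter polynomial is nonzero modulo $P_1$.

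Second, if a polynomial $G$ divides a nonzero product $\prod_lG_l$, then $\deg G\le\sum_l\deg\gcd(G,G_l)$.

\emph{Case 1: $q\ge3$.} Choose $\xi$ in the algebraic closure with $\xi^{q-1}=\gamma$. We have $\Phi(y)=\sum_i\lambda_i\iota(P_i(y))$, where
\[
P_i=u_i^q-\gamma Y^{\nu(q-1)}u_i=\prod_{\mu\in\bbf_q}(u_i-\mu\xi Y^\nu).
\]
These polynomials have degree at most $q\nu$, and they are nonzero because $u_i\ne0$ and $\nu>2$. The factor $G=u_1-\xi Y^\nu$ of $P_1$ has degree $\nu$. For $l\ge2$, the gcd of $G$ and $u_l-\mu\xi Y^\nu$ divides the nonzero polynomial $u_l-\mu u_1$, so it has degree at most $2$. As $2q(j-1)<\nu$, the second fact shows that $G$, and hence $P_1$, does not divide $P_2\cdots P_j$. The first fact gives $Z\le(2j-1)q\nu\le\nu^2$.

\emph{Case 2: $q=2$.} Now $\Phi(y)=\sum_{i=1}^r\iota(P_i(y))$ with $P_i=u_i+Y^\nu$. Here $r=j$ if $j$ is even, while $r=j+1$ and $u_{j+1}=0$ if $j$ is odd. For $l\ge2$ the gcd of $P_1$ and $P_l$ divides $u_1+u_l\ne0$, and $2(r-1)<\nu$. Thus $P_1\nmid P_2\cdots P_r$, and $Z\le(2k_0+1)\nu\le\nu^2$.
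\end{proof}

\begin{theorem}[\textbf{File Size of the Explicit Codes}]\label{thm:explicit}
Any $\rho$ parallel classes of Construction \ref{con:explicit} form a net FR code such that, for all $k\le\min\{k_0,q\rho\}$,
\[
\calM(k)\ge U(\rho,k)-2^{k+2}k_0^2q^{5/2}\sqrt\theta .
\]
\end{theorem}
\begin{proof}
Take $j\le k_0$ nodes $f_{u_i}^{-1}(t_i)$ from distinct classes. The size of their intersection is
\[
q^{-j}\sum_{\lambda\in\bbf_q^j}\ \sum_\Omega\psi\Big(\sum_i\lambda_i(f_{u_i}-t_i)\Big).
\]
The term $\lambda=0$ contributes $\theta q^{-j}$. By Lemma \ref{lem:bias}, applied to the support of $\lambda$, the other terms together contribute at most $\nu^2q^{\lceil m/2\rceil}$ in absolute value.

Now take any $k$ nodes, $z_i$ of them from the $i$-th class. Nodes in one class are disjoint. By inclusion-exclusion, the number of uncovered symbols differs from
\[
\theta\sum_j(-1)^j\sigma_j(z)q^{-j}=\theta\prod_i(1-z_i/q)
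\]
by at most $2^k\nu^2q^{\lceil m/2\rceil}$. The result follows from $\nu=2qk_0$ and $q^{\lceil m/2\rceil}\le\sqrt{q\theta}$.
\end{proof}

\subsection{One design for all reconstruction degrees}
Theorem \ref{thm:explicit} is intended for fixed $q$ and $k$. It gives nothing when, for example, $m$ is fixed and $k=d=q$ grows. To cover such cases we cut the geometry into flats that point in many directions, and rearrange the hyperplanes inside each flat.

\begin{construction}\label{con:random}
Let $m\ge5$, $s=\lfloor(m-1)/2\rfloor$ and $\mathbb K=\bbf_{q^{m-s}}$. Take $\bbf_q^s\times\mathbb K$ as the point set of $AG_m(q)$.
\begin{itemize}
\item[(i)] Fix $\omega_0,\dots,\omega_s\in\mathbb K$ that are linearly independent over $\bbf_q$, and put $\omega(t)=\omega_0+\sum_{i=1}^st_i\omega_i$ for $t\in\bbf_q^s$. Since $\omega(t)\ne0$, the $s$-flats $T_v=\{(t,v\omega(t)):t\in\bbf_q^s\}$, $v\in\mathbb K$, partition the points.
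\item[(ii)] For each flat $T$ of this partition, independently, choose a permutation $\tau_T$ of the hyperplanes of $T$ as follows. Permute the parallel classes of $T$ uniformly at random, and map each class to its image by an independent uniform bijection. Set $\tau_T(\emptyset)=\emptyset$ and $\tau_T(T)=T$.
\item[(iii)] Replace every hyperplane $H$ of $AG_m(q)$ by the node $\widetilde H=\bigcup_T\tau_T(H\cap T)$.
\end{itemize}
\end{construction}

Each $\tau_T$ preserves sizes and pairwise intersection sizes. Hence $|\widetilde H_1\cap\widetilde H_2|=|H_1\cap H_2|$ for all hyperplanes $H_1,H_2$, equal or not. Every outcome is therefore a net with $\rho_{\max}$ classes.

\begin{lemma}\label{lem:var}
Fix distinct hyperplanes of a flat $T$, with $y_1,\dots,y_l$ of them in $l$ different parallel classes. Let $X_T$ count the points of $T$ that lie in none of their images under $\tau_T$. Then $\E X_T=q^s\prod_i(1-y_i/q)$ and $\operatorname{Var}X_T\le q^s/4$.
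\end{lemma}
\begin{proof}
See Appendix.
\end{proof}

We use Bernstein's inequality in the following form \cite[Ch.~2]{BLM}. If $X$ is a sum of independent random variables with values in $[0,b]$, if $\operatorname{Var}X\le V$, and if $L>0$, then
\begin{equation}\label{eq:bern}
\Pr\big[X>\E X+\sqrt{2VL}+\tfrac23bL\big]\le\exp(-L).
\end{equation}

\begin{theorem}[\textbf{File Size for All $\rho$ and $k$}]\label{thm:random}
Let $q$ be a prime power and $m\ge5$. With probability at least $1/3$, the design of Construction \ref{con:random} has the following property. For every $\rho$, every choice of $\rho$ parallel classes and every $k\le q\rho$,
\[
\calM(k)\ge U(\rho,k)-(k^2+2k\ln4\theta)\sqrt\theta .
\]
\end{theorem}
\begin{proof}
An affine function on $\bbf_q^s\times\mathbb K$ has the form $g(t,w)=a\cdot t+\Tr_{\mathbb K/\bbf_q}(bw)+c$. View its restriction to $T_v$ as a function of $t$. If $b=0$, this restriction is $a\cdot t+c$ for every $v$. If $b\ne0$, the linear map $v\mapsto(\Tr_{\mathbb K/\bbf_q}(bv\omega_i))_{i=0}^s$ is onto $\bbf_q^{s+1}$, so for uniform $v$ the restriction is a uniform affine function. Consequently a nonconstant $g$ is constant on at most a fraction $q^{-s}$ of the flats, and a nonzero $g$ vanishes identically on at most a fraction $q^{-s-1}$ of them.

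Fix $k$ distinct hyperplanes $H_j=\{g_j=0\}$, with $z_i$ of them in the $i$-th parallel class of $AG_m(q)$. Let $k_T$ be the number of distinct hyperplanes of $T$ among the sets $H_j\cap T$. Such a set fails to be a hyperplane of $T$ only if $g_j$ is constant on $T$. Two of them are the same hyperplane only if one of the nonzero functions $g_j-\lambda g_l$, $\lambda\in\bbf_q^*$, vanishes on $T$. The average of $k-k_T$ over the flats is thus at most
\begin{equation}\label{eq:lost}
kq^{-s}+\binom k2(q-1)q^{-s-1}\le k^2q^{-s}.
\end{equation}

Define $X_T$ and the $y_i$ as in Lemma \ref{lem:var} for these $k_T$ hyperplanes of $T$. For each of them keep one $H_j$ that induces it, and suppose that $z_i'$ hyperplanes are kept from the $i$-th class. Parallel hyperplanes induce parallel hyperplanes of $T$, so the $y_i$ arise from the $z'_i$ by grouping and adding. Since $1-(a+b)/q\le(1-a/q)(1-b/q)$ for $a,b\ge0$,
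\[
q^{-s}\,\E X_T\le\prod_i\Big(1-\frac{z_i'}q\Big)\le\prod_i\Big(1-\frac{z_i}q\Big)+\frac{k-k_T}q .
\]
The nodes $\widetilde H_j$ leave at most $X=\sum_TX_T$ symbols uncovered. By (\ref{eq:lost}) and $q^{m-s-1}\le\sqrt\theta$,
\[
\E X\le\theta\prod_i(1-z_i/q)+k^2\sqrt\theta .
\]
Apply (\ref{eq:bern}) with $V=\theta/4$, $b=q^s\le\sqrt\theta$ and $L=k\ln4\theta\ge1$. It shows that $X\le\E X+2L\sqrt\theta$ except with probability $(4\theta)^{-k}$. The geometry has at most $2\theta$ hyperplanes. The probability of an exception for some set of hyperplanes is therefore at most
\[
\sum_{k\ge1}\frac{(2\theta)^k}{k!}(4\theta)^{-k}=\exp(1/2)-1<\frac23 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:uniform}
For the designs of Theorem \ref{thm:random}, every set of $\rho$ classes and every $k\le q\rho$ satisfy
\[
1-O\big(\theta^{-1/10}\ln^2\theta\big)\le\frac{\calM(k)}{U(\rho,k)}\le1,
\]
with an absolute implied constant.
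\end{corollary}
\begin{proof}
The upper bound is Lemma \ref{lem:avg}. We have $U(\rho,k)\ge\theta(1-\exp(-k/q))\ge\frac\theta2\min\{1,k/q\}$. For $k\le k_1=\lceil q\ln\theta\rceil$, the relative error in Theorem \ref{thm:random} is thus at most
\[
2\max\{k,q\}(k+2\ln4\theta)\theta^{-1/2}=O(q^2\theta^{-1/2}\ln^2\theta),
\]
and $q^2\le\theta^{2/5}$. For $k>k_1$, use $\calM(k)\ge\calM(k_1)$, $U(\rho,k_1)\ge\theta-1$ and $U(\rho,k)\le\theta$.
\end{proof}

\subsection{Discussion of code parameters}
Both constructions have exactly the parameters $n,\theta,\alpha,\rho,d,\beta$ of the affine resolvable codes in \cite{OR}, and they tolerate the same $\rho-1$ failures. Since $U(\rho,k)\ge\calM^*(k)$, the outer MDS code can be chosen once, with dimension $\calM^*(k)$ minus the error term. Classes can then be added or removed in any order, up to all $\rho_{\max}$ of them, without encoding the file again.

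To see the size of the gain, take $k=d=q$ and $\rho=\rho_{\max}$, and let $q\to\infty$ with $m\ge5$. The affine geometry stores $(\frac12+o(1))\theta$ symbols by Corollary \ref{cor:full}. Construction \ref{con:random} stores $(1-1/e+o(1))\theta$ symbols, about $26\%$ more. We note that these are asymptotic statements. The constants have not been optimized, and the rate $\calM(k)/(n\alpha)$ of any FR code is at most $1/\rho$.

\section{Upper bounds on the file size}
\label{sec:bounds}
We now show that a loss of order $\sqrt\theta$ cannot be avoided. We begin with resolvable codes, for which a moderate number of classes already forces it.

\subsection{Resolvable FR codes}
\begin{theorem}\label{thm:resolv}
Consider a resolvable FR code with $q\ge2$ nodes per class, and let $k\le\rho$. If $R(\rho,k)\ge2\theta$, then $\calM(k)\le\calM^*(k)-q^{-k}\sqrt{\theta/2}$. If the code consists of parallel classes of hyperplanes of $AG_m(q)$ and $R(\rho,k)>\theta$, then $\calM(k)\le\calM^*(k)-q^{-k}\theta$.
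\end{theorem}
\begin{proof}
Label the nodes of each class by the elements of an abelian group $G$ of order $q$. Let $x_i\in G$ be the label of the node of class $i$ that contains the symbol $x$. There are $R=R(\rho,k)$ characters of $G^\rho$ with at most $\lfloor k/2\rfloor$ nontrivial components. Each gives a function $x\mapsto\prod_i\chi_i(x_i)$ on $\Omega$, which is a unit vector for the inner product $\frac1\theta\sum_xf(x)\overline{g(x)}$.

The Gram matrix of these $R$ vectors has trace $R$ and rank at most $\theta$, so the squared moduli of its entries sum to at least $R^2/\theta$. Some off-diagonal entry then has squared modulus at least $1/\theta-1/R$. If $R\ge2\theta$, we obtain a nontrivial character $\chi$, with at most $k$ nontrivial components, such that
\[
\Gamma:=\Big|\sum_{x\in\Omega}\prod_i\chi_i(x_i)\Big|\ge\sqrt{\theta/2}.
\]
For classes of $AG_m(q)$, take $G=\bbf_q$ and let the labels be linear forms. Each of the $R$ functions is then one of the $\theta$ characters of $\bbf_q^m$. If $R>\theta$ two of them coincide, and we get such a $\chi$ with $\Gamma=\theta$.

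Renumber the classes so that $\chi_i$ is trivial for $i>k$. For $b\in G^k$, let $N(b)$ count the symbols with $x_i\ne b_i$ for all $i\le k$. This is the number of symbols missed by a set of $k$ nodes, and $\E_bN(b)=\theta-\calM^*(k)$. The mean of $\one[b_i\ne x_i]\chi_i(b_i)$ over $b_i$ is $-\chi_i(x_i)/q$ if $\chi_i$ is nontrivial, and $(q-1)/q$ otherwise. Hence $|\E_bN(b)\chi(b)|\ge q^{-k}\Gamma$. Let $N^*=\max_bN(b)$. Since $\E_b\chi(b)=0$,
\[
N^*-\E_bN(b)\ge\big|\E_b(N^*-N(b))\chi(b)\big|\ge q^{-k}\Gamma .
\]
Both claims follow from $\calM(k)\le\theta-N^*$.
\end{proof}

\subsection{Arbitrary FR codes}
Without parallel classes there is an additional difficulty. A rank argument shows that the number of symbols covered by four nodes must fluctuate. But the fluctuation could come from a few sets that cover far \emph{more} than the average, and those do not reduce the file size. We exclude this possibility by a third-moment estimate.

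Below, $I$ denotes a uniformly random $4$-subset of $\{1,\dots,n\}$.

\begin{lemma}\label{lem:product}
There is an absolute constant $C_1$ such that, if $n\ge8$ and $g_1,\dots,g_n\in[-2,2]$ have mean $a$, then
\[
\Big|\E_I\prod_{i\in I}g_i-a^4\Big|\le C_1\Big(\frac{a^2}n+\frac1{n^2}\Big).
\]
\end{lemma}
\begin{proof}
See Appendix.
\end{proof}

\begin{theorem}[\textbf{Improved Bound on the FR Capacity}]\label{thm:general}
There are absolute constants $c,C_0>0$ with the following property. Every FR code with $q=n/\rho\ge2$ and $n\ge C_0q^2\sqrt\theta$ satisfies, for all $4\le k\le n$,
\[
\calM(k)\le\theta(1-\pi_k)-c\,q^{-6}\,\pi_k\,\min\Big\{\sqrt\theta,\ \frac n{\sqrt\theta}\Big\}.
\]
\end{theorem}
\begin{proof}
All averages over symbols $x,y,z$ and over nodes $i$ are uniform and independent. Implied constants are absolute and do not depend on $C_0$, which we take to be at least $\max\{2,C_1\}$ and sufficiently large. Put
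\[
w_i(x)=\frac q{q-1}\one[x\notin V_i],\qquad v_i(x)=w_i(x)-1 .
\]
Then $0\le w_i\le2$ and $|v_i|\le1$. Since each node has $\theta/q$ symbols and each symbol lies in $n/q$ nodes,
\[
\E_xv_i(x)=0,\qquad\E_iv_i(x)=0,\qquad\E_iv_i(x)^2=\frac1{q-1}.
\]
Define two functions of $I$ by
\[
F(I)=\E_x\prod_{i\in I}w_i(x),\qquad T(I)=\E_y\prod_{i\in I}v_i(y).
\]
The nodes in $I$ miss exactly $\theta(1-1/q)^4F(I)$ symbols. In particular $\E F=\pi_4(1-1/q)^{-4}\in(0,1]$. Let $F^*=\max_IF(I)\le16$ and $\varepsilon=F^*-\E F$. Our aim is a lower bound on $\varepsilon$.

\emph{Step 1: Second moments.} Let $K(y,z)=\E_iv_i(y)v_i(z)$ and $S=\E_{y,z}K(y,z)^4$. The terms with $y=z$ give $S\ge q^{-4}/\theta$, so $n\sqrt S\ge C_0$. Thus $\eta=\sqrt S/n$ satisfies $n^{-2}\le\eta\le S/C_0$.

Apply Lemma \ref{lem:product} to the three sequences $v_i(y)$, $v_i(y)v_i(z)$ and $w_i(x)v_i(y)$. Their means are $0$, $K(y,z)$ and $K(x,y)$. Averaging over the symbols and using $\E K^2\le\sqrt S$, we get
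\begin{equation}\label{eq:second}
\E T=O(\eta),\qquad\E T^2=S+O(\eta),\qquad\E[FT]=S+O(\eta).
\end{equation}

\emph{Step 2: A third moment.} Let $H(x,y,z)=\E_iw_i(x)v_i(y)v_i(z)$ and $S'=\E H^4$. Since $\E_xH(x,y,z)=K(y,z)$, Jensen's inequality gives $S'\ge S$. By Lemma \ref{lem:product},
\[
\E[FT^2]\ge S'-\frac{C_1\sqrt{S'}}n-\frac{C_1}{n^2}.
\]
The function $t^2-C_1t/n$ increases for $t\ge C_1/(2n)$, and $\sqrt{S'}\ge\sqrt S\ge C_0/n$. Hence
\begin{equation}\label{eq:third}
\E[FT^2]\ge S-2C_1\eta .
\end{equation}

\emph{Step 3: The case $k=4$.} The function $X=F^*-F$ is nonnegative and has mean $\varepsilon$. For $C_0$ large enough, (\ref{eq:second}) gives $\E T^2\le2S$ and
\[
|\E[XT]|=|F^*\E T-\E[FT]|\ge S/2 .
\]
Since $F^*\le1+\varepsilon$, (\ref{eq:second}) and (\ref{eq:third}) give
\[
\E[XT^2]\le\varepsilon\,\E T^2+\big(\E T^2-\E[FT^2]\big)\le2\varepsilon S+C_2\eta
\]
with an absolute $C_2>0$. The Cauchy--Schwarz inequality $(\E[XT])^2\le\E X\cdot\E[XT^2]$ now yields
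\[
\frac{S^2}4\le2\varepsilon^2S+\frac{C_2\varepsilon\sqrt S}n .
\]
One of the two terms on the right is at least $S^2/8$. Therefore
\begin{equation}\label{eq:eps}
\varepsilon\ge\min\Big\{\frac{\sqrt S}4,\frac{nS^{3/2}}{8C_2}\Big\}\ge c\,q^{-6}\min\{\theta^{-1/2},n\theta^{-3/2}\}.
\end{equation}

\emph{Step 4: Larger $k$.} A $4$-set that attains $F^*$ misses $\theta\pi_4F^*/\E F\ge(1+\varepsilon)\theta\pi_4$ symbols. Add $k-4$ further nodes chosen uniformly at random. Each missed symbol remains missed with probability $\binom{n-4-\rho}{k-4}/\binom{n-4}{k-4}=\pi_k/\pi_4$. So some $k$ nodes miss at least $(1+\varepsilon)\theta\pi_k$ symbols, and (\ref{eq:eps}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) is Lemma \ref{lem:net} together with Theorem \ref{thm:explicit} for $k_0=k$. Part (b) is Theorem \ref{thm:resolv}.

The lower bound in (c) follows from (a). For the upper bound, note that $n=q\rho\ge q\delta\theta$. Thus Theorem \ref{thm:general} applies for large $m$, and $\min\{\sqrt\theta,n/\sqrt\theta\}\ge\min\{1,q\delta\}\sqrt\theta$. Moreover
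\[
\pi_k=\prod_{j=0}^{k-1}\Big(1-\frac\rho{n-j}\Big)=\Big(1-\frac1q\Big)^k+O(1/n),
\]
so $\theta(1-\pi_k)=\calM^*(k)+O(1)$ and $\pi_k$ is bounded away from zero. Hence $A_q(\theta,\rho,k)\le\calM^*(k)-c'\sqrt\theta$ for large $m$, where $c'>0$ depends only on $q$, $k$ and $\delta$.
\end{proof}

\section{Conclusions and Future Work}
\label{sec:concl}
We have shown that all the parallel classes of an affine resolvable design can be used for storage while giving up only $O(\sqrt\theta)$ symbols of the file, provided that the affine geometry is replaced by a nonlinear design with the same parameters. For $k\ge4$ and $\rho$ proportional to $\theta$, a new upper bound shows that no FR code has a loss of smaller order. This determines the FR capacity in that range up to the constant in its second term. We have also extended the exact file size of the Vandermonde codes from $k\le m$ to $k\le\rho$.

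Several questions remain. We do not know the constant in front of $\sqrt\theta$, or whether Theorem \ref{thm:main}(c) holds throughout the wider range of Theorem \ref{thm:main}(b). Corollary \ref{cor:uniform} requires $m\ge5$, and its proof is probabilistic. An explicit version would be useful, as would one for $m=3$ and $m=4$. The exact file size of the Vandermonde codes for $k>\rho$ is also not settled here.

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{lem:var}]
Put $p_i=1-y_i/q$ and $p=\prod_ip_i$. Given the permutation of the classes, the images in the $l$ target classes are independent uniform subsets of sizes $y_i$. Each point is therefore missed with probability $p$, which gives the mean.

Fix distinct points $x,x'\in T$. Let $\zeta_i=1$ if they lie in the same hyperplane of the $i$-th target class, and $\zeta_i=0$ otherwise. Given the permutation of the classes, both points are missed with probability
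\[
\prod_i\big(r_i+(p_i-r_i)\zeta_i\big),\qquad r_i=\frac{(q-y_i)(q-y_i-1)}{q(q-1)}\in[0,p_i].
\]
The two points share a hyperplane in a fraction $(q^{s-1}-1)/(q^s-1)<1/q$ of the classes of $T$. The target classes are sampled without replacement, so $\E\prod_{i\in J}\zeta_i\le q^{-|J|}$ for every $J$. Expanding the product, whose coefficients are nonnegative, we see that both points are missed with probability at most
\[
\prod_i\Big(r_i+\frac{p_i-r_i}q\Big)=\prod_ip_i^2=p^2 .
\]
All covariances between distinct points are thus nonpositive, and $\operatorname{Var}X_T\le q^sp(1-p)\le q^s/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:product}]
Let $s_j=\sum_ig_i^j$. By Newton's identities,
\[
\E_I\prod_{i\in I}g_i=\frac{s_1^4-6s_1^2s_2+3s_2^2+8s_1s_3-6s_4}{n(n-1)(n-2)(n-3)}.
\]
Here $s_1=na$, $|s_j|\le2^jn$, and the reciprocal of the denominator is $n^{-4}(1+O(1/n))$. The first term contributes $a^4+O(a^4/n)$, the second $O(a^2/n)$, and the others $O(n^{-2})$. The claim follows because $a^4\le4a^2$.
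\end{proof}

\end{document}
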